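\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\nm}[1]{[\![#1]\!]}

\begin{document}

\title{Nonlinear Instability of Planar Static Worlds\\ with Massless Scalar Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The plane symmetric static world that Dariescu obtained from a massless scalar field has a naked timelike singularity and no Cauchy surface. The present paper asks whether prediction is restored by keeping the Kasner exponents of the singularity fixed. It is shown that it is not, either for that world or for any other non-flat timelike Kasner solution with two unequal exponents, in any dimension, with or without a scalar field. For each of them we construct an infinite-dimensional family of exact solutions that have the same exponents and converge to it exponentially in the past. By rescaling, initial perturbations that tend to zero with any prescribed number of derivatives change a scalar invariant by a fixed amount in a time that tends to zero. The full Einstein equations are therefore ill-posed there in the sense of Hadamard. Finally, we show that the conclusion fails for the one remaining world, whose exponents are all equal.
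\end{abstract}

\section{INTRODUCTION}

Static solutions of the Einstein equations with a massless scalar source and planar or cylindrical symmetry are by now completely known [13, 14, 5]. Apart from flat space, they are locally Kasner metrics whose singularity is timelike. Dariescu [3] studied the plane symmetric member with a unit static Killing field. He showed that its singularity is naked and that it has no Cauchy surface, and concluded that it spoils prediction. The absence of Cauchy surfaces does not by itself settle this question, since test fields on such backgrounds have a well-posed evolution once a natural boundary condition is imposed [15, 10].

For the gravitational field, the known results are mostly linear. The negative mass Schwarzschild metric has growing modes [6, 9, 4]. The work closest to ours is that of Gleiser [7, 8], who found growing modes of the Levi-Civita and Linet--Tian vacua. For Levi-Civita he obtained a numerical eigenvalue and continued it in the mass parameter. On the nonlinear side, the Robinson--Trautman class [12, 2] gives exact time-dependent solutions with the special vacuum exponents $(-\frac13,\frac23,\frac23)$. Klinger [11] constructed solutions without symmetry near a timelike singularity. They are local and evolve away from the singularity in a spacelike direction, so they do not decide stability in time. Recent stability theorems such as [17] concern the different, self-similar singularities formed in collapse. We know of no nonlinear instability theorem for general timelike Kasner exponents.

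In this paper we prove such a theorem for every non-flat choice of exponents that are not all equal, and show that this restriction is necessary. It covers Dariescu's world, the other planar scalar worlds with one exception, and the Taub and Levi-Civita vacua. The diagonal mode equations, their gauge solution and the scaling of the growth rate go back to [7], but we prove the existence of the mode without numerical input. The main work is the passage to exact solutions. It requires inverting the linearized equations without loss of derivatives and uniformly up to the singularity, in spite of resonances. The resonances are removed by a device of Wolff [16, 1].

\section{THE STATIC WORLDS}

In dimension $d\ge3$, the equations ${\rm Ric}(g)=2\,d\phi\otimes d\phi$, $\Box\phi=0$ have the solutions
\begin{equation}\label{kasner}
g=dr^2-r^{2p_0}dt^2+\sum_{i=1}^{d-2}r^{2p_i}dx_i^2,\qquad \phi=q\ln r,
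\end{equation}
where $\sum p_i=\sum p_i^2+2q^2=1$. Up to constant rescalings, the world of [3] is the case $d=4$, $p=(0,\frac12,\frac12)$, $q=\frac12$. We assume that $g$ is not flat, so that every $p_i<1$. Put
\[
x=x_1,\qquad \ell=\frac1{1-p_0},\qquad a=\frac{1-p_1}{1-p_0}>0,\qquad b=1-a,\qquad \delta=\min(1,a).
\]
Unless all the exponents are equal, we label the coordinates so that $p_1\neq p_0$, that is, $a\ne1$.

For a three-dimensional metric $\gamma$ and a scalar $\Phi$, set
\begin{equation}\label{lift}
g=\ell^2e^{-2\ell(1-p_0-p_1)\Phi}\gamma+\sum_{i\ge2}e^{2\ell p_i\Phi}dx_i^2,\qquad \phi=\ell q\Phi .
\end{equation}
Since $\ell^2[\sum_{i\ge2}p_i^2+(1-p_0-p_1)^2+2q^2]=2a$, the warped product formulas show that (\ref{lift}) solves the field equations whenever
\begin{equation}\label{3d}
{\rm Ric}(\gamma)=2a\,d\Phi\otimes d\Phi,\qquad \Box_\gamma\Phi=0 .
\end{equation}
As in [3], we use the static scalar field as a coordinate $z\in\mathbb R$. Put $\rho=e^z$ and introduce the frame
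\[
E_0=\rho\,\partial_t,\qquad E_1=\rho^a\partial_x,\qquad E_2=D=\partial_z,
\]
with dual frame $\theta^i$. With $\eta={\rm diag}(-1,1,1)$, write
\begin{equation}\label{pert}
\gamma=e^{2(1+a)z}(\eta_{ij}+h_{ij})\theta^i\theta^j,\qquad \Phi=z+\psi,\qquad u=(h,\psi).
\end{equation}
Then $u=0$ is the static world (\ref{kasner}), with $r=e^{\ell z}$ and with $t,x$ rescaled. Its singularity is at $z=-\infty$.

We take $u$ to be $2\pi$-periodic in $x$. With $u_{\rm diag}=(h_{00},h_{11},h_{22},\psi)$ and $\partial=(\partial_t,\partial_x,D)$, define
\begin{align}
\nm{u}_s(t)=\max_{|\alpha|\le s}\,\sup_{x,z}\Big\{&|\partial^\alpha u|+\rho^{-\delta}|\partial^\alpha Du_{\rm diag}|+\rho^{-1}|\partial^\alpha h_{02}|\nonumber\\
&+\rho^{-a}|\partial^\alpha h_{12}|+\rho^{-1-a}|\partial^\alpha h_{01}|\Big\}.\label{norm}
\end{align}
We call $u$ \emph{admissible} if it is uniformly small and $\nm{u}_2$ is locally bounded in $t$. Then, as $z\to-\infty$, $u_{\rm diag}$ has a limit and the other components tend to zero. The metric therefore has exactly the Kasner exponents of (\ref{kasner}), and its curvature blows up at the same rate. Causal curves reach $\rho=0$ in finite $t$ in both time directions, so the singularity is still timelike and naked.

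To measure the departure from the static world we use the scalar
\begin{equation}
\mathcal J=|\nabla e^{\ell\Phi}|_g^2=e^{2(1+a)\Phi}|\nabla\Phi|_\gamma^2 ,
\end{equation}
which equals $1$ when $u=0$. If $q\ne0$, it is $|\nabla e^{\phi/q}|^2_g$. In vacuum some $p_i$ with $i\geq2$ is nonzero, and $e^{\ell\Phi}=|\partial_{x_i}|^{1/p_i}$ is built from a Killing field. For admissible $u$,
\begin{equation}\label{Jsing}
\ln\mathcal J=2(1+a)\psi-\ln(1+h_{22})\qquad\text{at } z=-\infty .
\end{equation}

\medskip\noindent{\bf Theorem.} \emph{Let $a\neq1$. There are $\sigma,\sigma_0>0$, depending only on $a$, with the following property. For each integer $s\ge2$ there are $\varepsilon_0,C>0$ such that every real sequence $(c_k)_{k\ge1}$ with $\|c\|=\sum k^2e^k|c_k|\le\varepsilon_0$ gives an exact admissible solution of (\ref{3d}), of class $C^{s+2}$ on $\{t<0\}$, satisfying}
\begin{align}
&\sup|u|\le C\|c\|,\qquad \nm{u}_s(t)\le C\|c\|\,e^{\sigma_0t}\quad(t\le-1),\label{thmA}\\
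&\Big|\,\ln\mathcal J|_{z=-\infty}-\sum_{k\ge1}c_k\,e^{\sigma k^{1/a}t}\cos kx\,\Big|\le C\|c\|^2 .\label{thmB}
\end{align}
\emph{For Dariescu's world, $a=\frac12$, one can take $\sigma=1$.}

\medskip
The proof occupies Sects. 3--6. There $a\ne1$, and all constants depend only on $a$ and $s$.

\section{THE GROWING MODES}

Let $\mathcal E_{ij}(u)$ be the components, on the frame $E_i$, of
\[
{\rm Ein}(\gamma)-2a\big(d\Phi\otimes d\Phi-\tfrac12|\nabla\Phi|^2\gamma\big),
\]
and let $\mathcal E_\Phi(u)=e^{2(1+a)z}\Box_\gamma\Phi$. The only nonzero commutators of the frame are $[D,E_0]=E_0$ and $[D,E_1]=aE_1$. Hence $\mathcal E$ is a polynomial, with constant coefficients, in the entries of $(\eta+h)^{-1}$ and the frame derivatives of $u$ of order at most two. In particular it is invariant under the homotheties
\begin{equation}\label{hom}
(t,x,z)\mapsto(\Lambda t,\Lambda^ax,z+\ln\Lambda).
\end{equation}
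Let $L$ be the linearization of $\mathcal E$ at $u=0$. The Bianchi identity gives $BL=0$, where
\begin{align}
(BF)_0&=(D-1)F_{02}-E_0F_{00}+E_1F_{01},\nonumber\\
(BF)_1&=(D-a)F_{12}-E_0F_{01}+E_1F_{11},\label{bianchi}\\
(BF)_2&=(D-1-a)F_{22}-E_0F_{02}+E_1F_{12}+aF_{00}-F_{11}+2aF_\Phi .\nonumber
\end{align}
For $h={\rm diag}(-2n,2w,2m)$ and $v=2a\psi-n-aw$, the curvature formulas for orthogonal coordinates give
\begin{align}
L_{01}&=-E_0E_1m,\qquad L_{22}=-(Dv+E_0^2w-E_1^2n),\nonumber\\
L_{02}&=-E_0(Dw+w+n+v-m),\nonumber\\
L_{12}&=-E_1\big(Dn+a(w+n)+v-am\big),\label{Ldiag}\\
L_{11}&=D\big(Dn+a(w+n)+v-am\big)-E_0^2m .\nonumber
\end{align}
For fields proportional to $e^{\lambda t+ikx}$, put $X=k^2\rho^{2a}$ and $Y=\lambda^2\rho^2$. We are led to the following system for $y=(w,n,v)$:
\begin{equation}\label{ode}
Dw=-w-n-v+f_1,\quad Dn=-a(w+n)-v+f_2,\quad Dv=-Yw-Xn+f_3 .
\end{equation}
If $f=0$, $m=0$ and $\lambda\ne0$, then (\ref{bianchi}) and (\ref{Ldiag}) give $Lu=0$. One homogeneous solution is
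\begin{equation}
G=\rho^{-1-a}\,(b-X,\ ab+Y,\ aX-Y).
\end{equation}
It is the pure gauge perturbation generated by
\[
\xi=e^{\lambda t+ikx}\big(b\rho^{-1-a}\partial_z+\lambda\rho^{1-a}\partial_t+ik\rho^{a-1}\partial_x\big).
\]

Set
\[
\Lambda=|\lambda|+|k|^{1/a},\qquad \omega=1+|\lambda|\rho+|k|\rho^a .
\]
In view of (\ref{hom}), it suffices to study (\ref{ode}) on the compact set $\Omega$ where $k$ is real, $|\arg\lambda|\le\pi/8$ or $\lambda=0$, and $\frac12\le\Lambda\le2$. All estimates in this section are uniform on $\Omega$.

\medskip\noindent{\bf A scalar estimate.} Let $\beta$ be real, let $\Real Q\ge2+2|\beta|$, and let $W>0$ be bounded, with $(D^2+\beta D)W\le\frac12W\Real Q$. If $|g|\le AW\Real Q$, then $(D^2+\beta D-Q)S=g$ has a unique bounded solution on $[z_0,\infty)$ with $S(z_0)$ prescribed, and
\begin{equation}\label{max}
|S|\le\big(2A+|S(z_0)|/W(z_0)\big)W .
\end{equation}
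The same holds on the whole line, without the boundary term. Indeed, $(D^2+\beta D-\Real Q)|S|\ge-|g|$ wherever $S\ne0$. Apply the maximum principle, using as barrier the right side of (\ref{max}) plus an arbitrarily small multiple of $\cosh z$. Existence follows by taking limits of Dirichlet problems on finite intervals.

\medskip\noindent{\bf Far from the singularity.} With $S=w+n$ and $T=w-n$, the system (\ref{ode}) is equivalent to
\begin{gather}
DT=-bS+f_1-f_2,\qquad 2v=f_1+f_2-(D+1+a)S,\nonumber\\
\big(D^2+(1+a)D-X-Y\big)S=(Y-X)T+D(f_1+f_2)-2f_3 .\label{ST}
\end{gather}
Fix an integer $N\ge2s+5$ with $N\delta\ge16(1+a)$, and let $W=\omega^{-N}$. Choose $z_0$ so large that, for $z\ge z_0$, we have $D\omega\ge\delta\omega/2$ and (\ref{max}) applies with $\beta=1+a$, $Q=X+Y$. Then
\[
|b|\int_z^\infty W\le\tfrac18W(z),\qquad |Y-X|\le2\Real Q .
\]
Obtain $T$ by integrating from $+\infty$, and then $S$ from (\ref{max}). In the norm $\sup|S|/W$, this iteration is a contraction of ratio $\frac12$.

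Hence, if $D^jf=O(\omega^{j-N})$ for $j\le N$, there is exactly one solution with $S,T=O(W)$ and $S(z_0)$ prescribed. Interpolation on intervals of length $1/\omega$ gives $DS=O(\omega W)$. Differentiating (\ref{ode}) then gives
\begin{equation}\label{far}
D^jy=O(\omega^{1+2j-N})=O(\omega^{j-s-2}),\qquad j\le s+2 .
\end{equation}
Let $y_{\rm dec}$ be this solution for $f=0$ and $S(z_0)=1$. It has $|T(z_0)|\le\frac14$, so $w(z_0)$ and $n(z_0)$ have positive real parts. It depends continuously on $(\lambda,k)\in\Omega$, by uniqueness and the uniform bounds. It is holomorphic in $\lambda$ in the interior of $\Omega$, by a Neumann series. It is independent of $G$, whose $T$-component $\rho^{-1-a}(b^2-X-Y)$ is not $O(W)$.

\medskip\noindent{\bf Near the singularity.} Suppose that $f_1,f_2$ are bounded, and that $Df_1,Df_2,f_3$ and their derivatives are $O(\rho^\delta)$. Since $a\ne1$, the equations
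\[
w+n+v=f_1(-\infty),\qquad a(w+n)+v=f_2(-\infty)
\]
have a constant solution $y_\infty$, which we take with $w=n$. The limiting matrix $A_0$ of (\ref{ode}) has eigenvalues $0,0,-1-a$, so $|e^{A_0\tau}|\le C(1+\tau)$ for $\tau\ge0$. Also $X,Y=O(\rho^\delta)$. Volterra iteration from $-\infty$ therefore gives a solution on $z\le z_0$ with
\begin{equation}\label{near}
D^j(y-y_\infty)=O(\rho^\delta),\qquad j\le s+2 .
\end{equation}
For $f=0$ the same argument, with $y_\infty=(1,-1,0)$, defines a solution $y_{\rm reg}$ that is entire in $\lambda$ and $k$.

\medskip\noindent{\bf Matching.} By Liouville's formula,
\[
\Delta(\lambda,k)=\rho^{1+a}\det(y_{\rm reg},y_{\rm dec},G)
\]
is independent of $z$. We evaluate it in two limits.

If $k=0$, the combination $H=aw-n-v$ satisfies
\[
DH=bv+Yw,\qquad D^2H=YH,\qquad (D+1+a)w=H .
\]
It equals $0$ on $G$, $(1+a)I_0(\lambda\rho)$ on $y_{\rm reg}$, and $C_1K_0(\lambda\rho)$ on $y_{\rm dec}$, where $I_0,K_0$ are the modified Bessel functions. The map $y\mapsto(H,DH,w)$ has determinant $-b$, so the Bessel Wronskian gives $\Delta=(1+a)C_1$. On $y_{\rm dec}$ we have $w=-\rho^{-1-a}\int_z^\infty\rho^{1+a}H\,dz$. Thus $C_1\ne0$, and $C_1<0$ for real $\lambda$.

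If $\lambda=0$, the combination $\tilde H=n-aw-v$ satisfies
\[
D\tilde H=-bv+Xn,\qquad D^2\tilde H=X\tilde H,\qquad (D+1+a)n=\tilde H .
\]
It equals $0$ on $G$, $-(1+a)I_0(|k|\rho^a/a)$ on $y_{\rm reg}$, and $C_2K_0(|k|\rho^a/a)$ on $y_{\rm dec}$. The map $y\mapsto(\tilde H,D\tilde H,n)$ has determinant $-ab$, which gives $\Delta=-a(1+a)C_2$. As before, $n(z_0)>0$ forces $C_2<0$.

So on the real arc $\lambda+k^{1/a}=1$, $\Delta$ is negative at one end and positive at the other, and it vanishes in between. Its vanishing is invariant under (\ref{hom}) and does not depend on $N$ or $z_0$. The set
\[
Z=\{\lambda/|k|^{1/a}:\Delta(\lambda,k)=0\}
\]
is bounded away from $0$ and $\infty$, because $\Delta\neq0$ in both limits. By holomorphy it is finite in $|\arg\lambda|\le\pi/16$. Choose $\vartheta\le\pi/32$ so small that the points of $Z$ with $|\arg\lambda|\le\vartheta$ are real. Let $4\sigma_0$ be the least of them, and let $\sigma$ be any one of them. The region
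\[
\Sigma=\{|\arg\lambda|\le\vartheta,\ \Real\lambda\ge2\sigma_0\}
\]
is closed under addition and contains these points in its interior.

For $\lambda=\sigma|k|^{1/a}$ we have $y_{\rm reg}-\alpha G\in\mathbb Cy_{\rm dec}$ for some $\alpha$. Take a smooth function $\chi(z)$ equal to $0$ for $z\le z_0-1$ and to $1$ for $z\ge z_0$. Let $\mathcal G$ be the gauge perturbation generated by $\chi\xi$. It satisfies $L\mathcal G=0$ and equals $G$ for $z\ge z_0$. Its components $h_{02}$ and $h_{12}$ are supported in $[z_0-1,z_0]$ and carry factors $\lambda$ and $k$ respectively, while $h_{01}=0$.

Hence $y_{\rm reg}-\alpha\mathcal G$ is a growing mode that obeys both (\ref{far}) and (\ref{near}). At the singularity it has $m=0$ and $2a\psi=-b$. By (\ref{Jsing}), it changes $\ln\mathcal J$ there by
\begin{equation}\label{dJ}
\frac{a^2-1}{a}\,e^{\lambda t+ikx}\neq0 .
\end{equation}
For $a=\frac12$ and $\lambda=k=1$, substitution shows that
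\[
y=e^{-\rho}(-2,\ 1+2\rho,\ -2\rho)+2G\int_0^\rho\tau^{1/2}e^{-\tau}d\tau
\]
solves (\ref{ode}) with $f=0$. It tends to $-\frac43(1,-1,0)$ as $\rho\to0$, and it differs from a multiple of $G$ by exponentially small terms as $\rho\to\infty$. Thus $1\in Z$ for Dariescu's world.

\section{THE FUNCTION SPACES}

Give each component of a field, and each of its frame derivatives, a \emph{type} $\pi=(\pi_0,\pi_1)\in\{0,1\}^2$. It counts, modulo two, the indices equal to $0$ and to $1$. By covariance under $t\to-t$ and $x\to-x$, every monomial in a component of $\mathcal E$ has the type of that component. For $(\lambda,k)\in\Sigma\times\mathbb Z$, put
\begin{gather*}
e_\pi=\min(1,|\lambda|\rho)^{\pi_0}\min(1,|k|\rho^a)^{\pi_1},\\
\nu=\min(1,\Lambda\rho)^\delta,\qquad D_\pi=D-\pi_0-a\pi_1 .
\end{gather*}
Define spaces of profiles $f(z)$, normed by the best constant $A$:
\begin{align*}
\mathcal Z^j_\pi&:\quad |D^if|\le A\,e_\pi\,\nu\,\omega^{i-j}\quad(0\le i\le j),\\
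\mathcal R^j_\pi&:\quad |f|\le A\,e_\pi\,\omega^{-j},\qquad \|D_\pi f\|_{\mathcal Z^{j-1}_\pi}\le A .
\end{align*}
These norms are invariant under (\ref{hom}), and $\mathcal Z^j_\pi\subset\mathcal R^j_\pi$. Both minima occurring in $e_\pi$ are at most $\nu$. Together with the commutation rules, this gives:

\begin{itemize}
\item[(i)] Each $E_i$ maps $\mathcal R^j$ to $\mathcal R^{j-1}$ and $\mathcal Z^j$ to $\mathcal Z^{j-1}$, with the corresponding change of type. If the resulting type is $0=(0,0)$, it maps $\mathcal R^j$ to $\mathcal Z^{j-1}$. Division by $\lambda\rho$ when $\pi_0=1$, or by $k\rho^a$ when $\pi_1=1$ and $k\ne0$, is bounded from $\mathcal R^j$ to $\mathcal R^j$ and lowers the type.
\end{itemize}

Next take two frequencies $(\lambda,k)$ and $(\lambda',k')$. Write $\langle k\rangle=1+|k|$ and $\mu=\min(\langle k\rangle,\langle k'\rangle)$. We have $|\lambda|\le C|\lambda+\lambda'|$ and $|k|\le|k+k'|+\mu$. So $\nu$ at either frequency is at most $C\mu$ times $\nu$ at their sum. The same holds for $e_\pi$, unless $\pi_1=1$ and $k+k'=0$. Moreover $\omega$ is subadditive, and $D_{\pi+\pi'}(ff')=f'D_\pi f+fD_{\pi'}f'$ when $\pi$ and $\pi'$ share no entry $1$. If they do share one, the extra factor in $e_\pi e_{\pi'}$ is at most $\nu$. Leibniz's rule now gives:

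\begin{itemize}
\item[(ii)] Multiplication $\mathcal R^j_\pi\times\mathcal R^j_{\pi'}\to\mathcal R^j_{\pi+\pi'}$ has norm at most $C\mu^2$, except when $k+k'=0$ and $\pi_1\ne\pi_1'$. The product lies in $\mathcal Z^j_{\pi+\pi'}$, with the same bound, if one factor lies in $\mathcal Z^j$ or if $\pi$ and $\pi'$ share an entry $1$.
\end{itemize}

Let $\mathbf R^j_\pi$ be the Banach space of real functions on $\{t\le0\}$ that have parity $(-1)^{\pi_1}$ in $x$ and can be written as countable sums
\begin{equation}\label{sum}
f=\sum_l e^{\lambda_lt+ik_lx}f_l(z),\qquad(\lambda_l,k_l)\in\Sigma\times\mathbb Z .
\end{equation}
The norm is the infimum of $\sum_l\langle k_l\rangle^2e^{|k_l|}\|f_l\|_{\mathcal R^j_\pi}$ over all such representations. Define $\mathbf Z^j_\pi$ in the same way.

Since $\langle k+k'\rangle\mu\le2\langle k\rangle\langle k'\rangle$, properties (i) and (ii) for derivatives and products pass to these spaces, with uniform constants. The exceptional terms in (ii) may be dropped, because they sum to the mean in $x$ of an odd function.

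Put $\mathbf S^j_0=\mathbf Z^j_0$, and $\mathbf S^j_\pi=\mathbf R^j_\pi$ for $\pi\ne0$. For fields with several components we omit the type. By (i), each $E_i$ maps $\mathbf S^j$ to $\mathbf S^{j-1}$. We also need:

\begin{itemize}
\item[(iii)] For a large constant $M$, the operator $P=D^2-E_0^2+E_1^2-M$ has a bounded right inverse $\mathbf S^j\to\mathbf S^{j+2}$ for $2\le j\le N$. It is injective on $\mathbf S^3$.
\end{itemize}

To prove this, work on one term of (\ref{sum}), where $P=D^2-Q$ with $Q=M+X+Y$ and $\Real Q$ comparable to $\omega^2$. Replace each $\min(1,\tau)$ in the weights by $\tau/(1+\tau)$. The weights $W=e_\pi\omega^{-i}$ and $W=e_\pi\nu\omega^{-i}$ then obey $|D^2W|\le CW$, with $C$ independent of the frequency. For large $M$, estimate (\ref{max}) shows that the solution of $Pf=g$ gains a factor $\omega^{-2}$. Interpolation and differentiation of the equation bound its derivatives. This settles the spaces $\mathcal Z$. For the spaces $\mathcal R$, apply that result to
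\[
P\,D_\pi f=D_\pi g+(2aX+2Y)f,
\]
using $X+|Y|\le C\nu\omega^2$.

For injectivity, let $f\in\mathbf S^3$ and $Pf=0$. For $t<0$, $f$ and its first frame derivatives decay exponentially as $z\to\pm\infty$. The energy $\int(\sum_i|E_if|^2+Mf^2)\,dx\,dz$ is therefore finite and conserved. It tends to $0$ as $t\to-\infty$, so $f=0$.

\section{THE LINEAR PROBLEM WITH SOURCES}

Let $F\in\mathbf S^s$ satisfy $BF=0$. We solve $Lu=F$ in three steps.

\medskip\noindent{\bf Smoothing the source.} Put $\bar h=h-\frac12\eta\,{\rm tr}\,h$ and $V_j=E^i\bar h_{ij}$, with indices raised by $\eta$. Up to operators of order at most one that have constant coefficients and respect types,
\[
L_{ij}u=-\tfrac12P\bar h_{ij}+\tfrac12\big(E_iV_j+E_jV_i-\eta_{ij}E^lV_l\big),\qquad L_\Phi u=P\psi .
\]
By (iii), choose $u\in\mathbf S^{s+2}$ with $P\bar h_{ij}=-2F_{ij}$ and $P\psi=F_\Phi$. Then $V\in\mathbf S^{s+1}$ and
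\[
PV_j=-2E^iF_{ij}+[P,E^i]\bar h_{ij}.
\]
The first term on the right belongs to $\mathbf S^s$, because $BF=0$. So does the second, because the commutator has order two. By both parts of (iii), $V\in\mathbf S^{s+2}$.

Hence $F-Lu\in\mathbf S^{s+1}$, with norm at most $C\|F\|$, and $B(F-Lu)=0$. After $N-s$ such steps we may assume that $F\in\mathbf S^N$.

\medskip\noindent{\bf Removing the resonances.} A source may have frequencies at or near a zero of $\Delta$. For example, when $a=\frac12$, the fourth power of $e^{\sigma t}\cos x$ contains the growing frequency $(4\sigma,2)$. We use the fact that the representation (\ref{sum}) is not unique.

Choose $\kappa>0$ so that the discs of radius $5\kappa$ about the points of $Z\cap\Sigma$ are disjoint and lie in $\Sigma$. Call $(\lambda,k)$ \emph{resonant} if $k\ne0$ and $\lambda/|k|^{1/a}$ is within $\kappa$ of one of these points. For such a frequency, consider the annulus
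\[
2\kappa<|\lambda'-\lambda|\,|k|^{-1/a}<3\kappa .
\]
It lies in $\Sigma$, and no $(\lambda',k)$ in it is resonant. Following Wolff [16], fill it up to a null set by countably many disjoint discs, with centres $\lambda_l$. The mean value property, applied to the annulus and to each disc, gives
\[
e^{\lambda t}=\sum_l\beta_l\,e^{\lambda_lt},\qquad \beta_l>0,\qquad \sum_l\beta_l=1 .
\]
The weights at $(\lambda_l,k)$ and at $(\lambda,k)$ are uniformly comparable. Thus, at the cost of a fixed factor in the norm, $F$ is a sum of non-resonant terms. For these, after rescaling to $\Lambda=1$, compactness gives $|\Delta|\ge C^{-1}$.

\medskip\noindent{\bf Solving term by term.} The individual terms need not satisfy $BF=0$, so we solve only some of the equations for each. Rescale a term to $\Lambda=1$, and regard $E_0=\lambda\rho$ and $E_1=ik\rho^a$ as multipliers. Put
\[
f_1=m-F_{02}/E_0,\qquad f_3=-F_{22},
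\]
where
\begin{align*}
m&=-F_{01}/(E_0E_1),& f_2&=am-F_{12}/E_1&&\text{if }k\ne0,\\
m&=0,& f_2&=-\int_z^\infty F_{11}\,dz&&\text{if }k=0 .
\end{align*}
By (i), $m,f_1,f_2\in\mathcal R^N_0$ and $f_3\in\mathcal Z^N_0$, with uniform bounds. Section 3 provides a solution $y_{\rm near}$ of (\ref{ode}) obeying (\ref{near}), and a solution $y_{\rm far}$ obeying (\ref{far}). Since $|\Delta|\geq C^{-1}$, the matching condition
\[
y_{\rm near}+\alpha_1y_{\rm reg}=y_{\rm far}+\alpha_2y_{\rm dec}+\alpha G\qquad\text{at }z=z_0
\]
has a solution with uniformly bounded coefficients.

Take the diagonal perturbation defined by $m$ and by this global solution $y$, and subtract $\alpha\mathcal G$. The result is bounded in $\mathcal R^{s+2}$. For $z\le z_0$ this follows from (\ref{near}) and the form of $\mathcal G$, and for $z\ge z_0$ from (\ref{far}). By (\ref{Ldiag}), it solves the equations $01$, $02$, $12$ and $22$. When $k=0$ it also solves the equation $11$.

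Now sum over the terms, take the real part and symmetrize under $x\to-x$. This gives $u\in\mathbf R^{s+2}$. The remainder $R=F-Lu$ has $R_{01}=R_{02}=R_{12}=R_{22}=0$, and $R_{11}$ has zero mean in $x$. Also $BR=0$. The first line of (\ref{bianchi}) gives $\partial_tR_{00}=0$, so $R_{00}=0$ by decay as $t\to-\infty$. The second gives $\partial_xR_{11}=0$, so $R_{11}=0$. The third then gives $R_\Phi=0$. We have proved:

\medskip\noindent{\bf Proposition.} \emph{If $F\in\mathbf S^s$ and $BF=0$, there is $u\in\mathbf R^{s+2}$ with $Lu=F$ and $\|u\|\le C_0\|F\|$.}

\section{THE EXACT SOLUTIONS}

Expanding $(\eta+h)^{-1}$ in a geometric series, write
\[
\mathcal E(u)=Lu+\sum_{j\ge2}\mathcal N_j(u,\dots,u).
\]
We claim that
\begin{equation}\label{multi}
\|\mathcal N_j(u_1,\dots,u_j)\|_{\mathbf S^s}\le C_3^{\,j}\prod_i\|u_i\|_{\mathbf R^{s+2}} .
\end{equation}
For components of nonzero type this follows from (i) and (ii).

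For components of type $0$ we must show that each monomial lies in $\mathbf Z^s$. If it has a factor of nonzero type, the product of the other factors has that same type, and (ii) applies. If it has a differentiated factor of type $0$, that factor lies in $\mathbf Z^s$ by (i). The only other monomials are products of undifferentiated components of $u_{\rm diag}$. These do not occur, because a constant diagonal $u$ is the static world up to constant rescalings, and so has $\mathcal E(u)=0$. This proves (\ref{multi}).

Let $U_k$ be the mode of Sect. 3 with $\lambda=\sigma k^{1/a}$, made real, symmetrized in $x$ and multiplied by $a/(a^2-1)$. By (\ref{dJ}), it changes $\ln\mathcal J$ at the singularity by $e^{\sigma k^{1/a}t}\cos kx$. The profiles for different $k$ are related by (\ref{hom}), so they have equal norms. Hence
\[
u_1=\sum_kc_kU_k\qquad\text{satisfies}\qquad Lu_1=0,\qquad \|u_1\|_{\mathbf R^{s+2}}\le C\|c\| .
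\]

Suppose that $u_1,\dots,u_{j-1}$ have been found such that
\[
\mathcal E\Big(\sum_{i<j}\epsilon^iu_i\Big)=\epsilon^jF_j+O(\epsilon^{j+1}).
\]
By (\ref{multi}), $F_j\in\mathbf S^s$. The coefficient of $\epsilon^j$ in the nonlinear Bianchi identity is $BF_j=0$. The Proposition therefore gives $u_j$ with $Lu_j=-F_j$, and the induction continues.

The norms $\|u_j\|$ are bounded by the Taylor coefficients of the solution $A(\epsilon)$, with $A(0)=0$, of
\[
A=\epsilon\|u_1\|+C_0\sum_{j\ge2}(C_3A)^j .
\]
By the analytic implicit function theorem, this series converges at $\epsilon=1$ when $\|u_1\|$ is small, and $A(1)=\|u_1\|+O(\|u_1\|^2)$. Hence $u=\sum_ju_j$ converges in $\mathbf R^{s+2}$ and satisfies
\[
\mathcal E(u)=0,\qquad \|u-u_1\|\le C\|c\|^2 .
\]
Together with (\ref{Jsing}), this gives (\ref{thmB}) and the first bound in (\ref{thmA}).

Finally, on each term of (\ref{sum}), the derivatives and weights in (\ref{norm}) cost only powers of $|\lambda|$ and $|k|$. Powers of $|k|$ are absorbed by the weight $e^{|k|}$. Powers of $|\lambda|$ are absorbed by $e^{\lambda t}$ when $t<0$, and $|\lambda^je^{\lambda t}|\le C_je^{\sigma_0t}$ for $\lambda\in\Sigma$ and $t\le-1$. So $u$ is admissible and obeys the second bound in (\ref{thmA}). The Theorem is proved.

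\section{LOSS OF PREDICTABILITY. CONCLUSIONS}

Take $c_1=\varepsilon$ and all other $c_k=0$, with $\varepsilon$ so small that $C\varepsilon\le e^{-\sigma}/2$ in (\ref{thmB}). For a positive integer $K$, put $\tau_K=K^{-1/(2a)}$ and
\[
u^{(K)}(t,x,z)=u\big(K^{1/a}(t-\tau_K)-1,\ Kx,\ z+a^{-1}\ln K\big).
\]
By (\ref{hom}), this is an exact admissible solution for $t\le\tau_K$, again $2\pi$-periodic in $x$. For $t\le0$ the first argument of $u$ is at most $-1-K^{1/(2a)}$, and the rescaling costs only a power of $K$ in (\ref{norm}). Hence (\ref{thmA}) and (\ref{thmB}) give:

\medskip\noindent{\bf Corollary.} \emph{Consider any non-flat world (\ref{kasner}) whose exponents are not all equal, and any $s\ge2$. There are a constant $\varepsilon_1>0$, times $\tau_K\to0^+$, and exact admissible solutions $u^{(K)}$ on $\{t\le\tau_K\}$ such that}
\[
\sup_{t\le0}\nm{u^{(K)}}_s(t)\to0\qquad\text{\emph{but}}\qquad\sup_{t=\tau_K}|\ln\mathcal J|\ge\varepsilon_1 .
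\]
\emph{The convergence is faster than any power of $1/K$.}

\medskip
These solutions satisfy the constraints exactly, and their whole past converges to the static world. Since $\mathcal J$ is a scalar equal to $1$ on that world, no change of coordinates removes the later departure. Continuous dependence on the data therefore fails on every time interval, however many derivatives of the data are controlled. For Dariescu's world, the linear growth rate at wavenumber $k$ is $k^2$, as for the backward heat equation.

The hypothesis on the exponents cannot be dropped. For an admissible solution, write the limit of $\eta+h$ at $z=-\infty$ as ${\rm diag}(-e^{2n},e^{2w},e^{2m})$. Letting $z\to-\infty$ in $\rho^{-1}\mathcal E_{02}=0$ and $\rho^{-a}\mathcal E_{12}=0$ gives the exact relations
\[
\partial_t(bw-m+2a\psi)=0,\qquad\partial_x(bn+am-2a\psi)=0 .
\]
The off-diagonal components do not contribute, because at this order they act as changes of coordinates $t\to t+T(z)$ and $x\to x+T(z)$. If all the exponents are equal, then $a=1$ and $b=0$. In that case $\ln\mathcal J=4\psi-2m$ is constant along the singularity, in both $t$ and $x$, and the conclusion (\ref{thmB}) of the Theorem is impossible. This exceptional world is the Kaluza--Klein reduction of flat spacetime along a rotation.

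Two questions remain open here. The construction follows the instability only up to a small fixed amplitude, and does not determine its final state. It also concerns the boundary condition that fixes the Kasner exponents. Further work is needed to decide whether some other condition, necessarily excluding the solutions above, can make these worlds predictable.

\end{document}
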